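\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{\|#1\|_{*}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the convergence of the truncated BBGKY hierarchy to the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Winter's theorem that the BBGKY hierarchy, truncated at pair correlations, converges to the Landau equation in the weak-coupling limit. The singularity at small relative velocities is kept. The proof rests on one linear energy estimate, which is obtained by splitting the density into a positive part and a part that does not depend on time. The initial datum need not be close to a Maxwellian, four derivatives suffice instead of twelve, and the whole family of solutions converges strongly, with rate $\sqrt\eps$.
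\end{abstract}

\tableofcontents

\section{Introduction}

It is not known whether the Landau equation follows from Newtonian mechanics in the weak-coupling limit. The question becomes accessible if correlations of three or more particles are discarded. Winter \cite{W} proved that the resulting evolution converges to the Landau equation on a short macroscopic time interval. The purpose of this paper is to give a simpler proof of that theorem.

We begin with the model. Take a spatially homogeneous gas in $\R^3$ with density of order $\eps^{-3}$, pair potential $\sqrt\eps\,\phi(x/\eps)$ and no initial correlations. Keep the leading terms in the equation for the pair correlation and integrate it along free trajectories. This leads to a closed equation with memory for the velocity distribution (see \cite{VW}):
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_t u_\eps&=\frac1\eps\nabla\cdot\int_0^t\Big(K[u_\eps(s)]\big(\tfrac{t-s}{\eps},v\big)\nabla u_\eps(s,v)-P[u_\eps(s)]\big(\tfrac{t-s}{\eps},v\big)u_\eps(s,v)\Big)\ud s,\\
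u_\eps(0)&=u_0,\\
K[u](\tau,v)&=\iint\nabla\phi(x)\otimes\nabla\phi(x-\tau(v-v'))\,u(v')\ud v'\ud x,\qquad P[u]=\nabla\cdot K[u].
\end{aligned}
\end{equation}
As in \cite{VW,W}, the potential is given by $\hat\phi(k)=(1+|k|^2)^{-3/2}$, with the unitary Fourier transform. Let $\Pi_y$ be the orthogonal projection onto $\R y$. Then (see Subsection~\ref{app:kernel})
\begin{equation}\label{eq:G}
\int\nabla\phi(x)\otimes\nabla\phi(x-y)\ud x=\frac{\pi^2}{4}G(y),\qquad G(y):=e^{-|y|}\big(I-|y|\Pi_y\big).
\end{equation}
As $\eps\to0$ the memory becomes instantaneous, and one expects the Landau equation
\begin{equation}\label{eq:landau}
\partial_t u=\nabla\cdot\int a(v-v')\big(u(v')\nabla u(v)-u(v)\nabla u(v')\big)\ud v',\qquad u(0)=u_0,
\end{equation}
with the kernel
\begin{equation}\label{eq:a}
a(w)=\frac{\pi^2}{4}\int_0^\infty G(\tau w)\ud\tau=\frac{\pi^2}{4|w|}(I-\Pi_w)=\pi\int k\otimes k\,|\hat\phi(k)|^2\delta(k\cdot w)\ud k .
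\end{equation}

The consistency of the weak-coupling limit with \eqref{eq:landau} was shown by Bobylev, Pulvirenti and Saffirio \cite{BPS}. Vel\'azquez and Winter \cite{VW} reached macroscopic times for \eqref{eq:main}, with small relative velocities cut off and with data close to a Maxwellian. The cutoff was removed in \cite{W}, which builds on \cite{VW}; we know of no other proof. For recent results on the related linear problem of a tagged particle, see \cite{BL,DL}.

We prove the following. Here $H^n_\lambda$ is the Sobolev space with squared norm $\sum_{|\alpha|\le n}\int e^{|v|}|\partial^\alpha u|^2\ud v$, and $L^2_\lambda=H^0_\lambda$.

\begin{theorem}\label{thm:main}
Let $n\ge4$, let $M_0,c_0>0$, and let $\B\subset\R^3$ be a ball. There are $T\in(0,\frac12]$ and $C>0$ such that the following holds for every $u_0\in H^n_\lambda$ with
\begin{equation}\label{eq:data}
\|u_0\|_{H^n_\lambda}\le M_0,\qquad u_0\ge c_0\mathbf 1_{\B}\quad\text{on }\R^3.
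\end{equation}
For each $\eps>0$, equation \eqref{eq:main} has a solution $u_\eps\in C^1([0,T];H^{n-2}_\lambda)$ with $\sup_{t\le T}\|u_\eps(t)\|_{H^n_\lambda}\le C$. As $\eps\to0$, these solutions converge in $C([0,T];H^{n-1}_\lambda)$ to a solution $u\in C^1([0,T];H^{n-3}_\lambda)$ of \eqref{eq:landau}, and
\[
\sup_{t\le T}\|u_\eps(t)-u(t)\|_{L^2_\lambda}\le C\sqrt\eps .
\]
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{W} concerns $n\ge12$ and $u_0=m+\delta_2v_0$, where $m$ is a Maxwellian and $v_0\in H^n_\lambda$ satisfies $0\le v_0\le Ce^{-|v|/2}$. It asserts that, for some $\delta_1,\eps_0\in(0,\frac12]$ and all $\eps,\delta_2\in(0,\eps_0]$, there are solutions $u_\eps\in C^1([0,\delta_1];H^{n-2}_\lambda)$, and that a subsequence converges in $\mathcal D'$ to a solution $u\in C^1([0,\delta_1];H^{n-4}_\lambda)$ of the Landau equation. These data satisfy \eqref{eq:data} uniformly in $\delta_2\in(0,\frac12]$. So Theorem~\ref{thm:main} contains that result, with $\delta_1=T$ and $\eps_0=\frac12$.

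In \cite{W} the last integral in \eqref{eq:a} is printed with the prefactor $\pi^2/4$ in place of $\pi$. This is a slip of normalization: the Laplace transform of the memory kernel used there equals our $a$ at the origin.
\end{remark}

Let us explain the difficulty and the idea. In an energy estimate for $U=\partial^\alpha u_\eps$, the leading term has the form
\begin{equation}\label{eq:leading}
\int_0^T\!\!\int\nabla U(t)\cdot\frac1\eps\int_0^tK[u_\eps(s)]\big(\tfrac{t-s}{\eps},v\big)\nabla U(s)\ud s\ud v\ud t .
\end{equation}
It contains one derivative too many, so it has to have a sign. In \cite{VW,W} the sign is obtained by Laplace transform for $K[u_0]$, and $K[u_\eps-u_0]$ is treated as a perturbation. This requires pointwise bounds on the Laplace transform of the solution, a fixed point argument that preserves them, and an analysis of the initial layer. The last of these is where closeness to a Maxwellian is used.

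We instead write, with $\mu\approx e^{-|v|/2}$ and a small constant $\delta>0$,
\begin{equation}\label{eq:splitintro}
u_\eps=(u_\eps-u_0+2\delta\mu)+(u_0-2\delta\mu).
\end{equation}
Both parts contribute to \eqref{eq:leading} with the good sign. The first part is positive for short times. For each pair of velocities the memory integral solves a damped linear ODE, whose energy identity gives the sign and absorbs all lower order terms but one. The second part does not depend on time, so Plancherel's theorem applies to it and takes care of the remaining term. The only information needed on the time dependence of $u_\eps$ is a Lipschitz bound, which can be read off from the equation. The singularity at $v=v'$ is handled by Hardy's inequality.

Several ingredients come from earlier work. The explicit transform of the kernel, the use of dissipation averaged in time, and the analogy with symmetric hyperbolic systems are due to \cite{VW}. Our Lemma~\ref{lem:static} is a variant of the coercivity estimate of that paper. Testing the positivity of a memory kernel in frequency space is classical \cite{NS}, and so is bounding a convolution by the associated quadratic form \cite{S}. Exponential memory is equivalent to a relaxation law of Cattaneo's type \cite{C}. Symmetrizing weights, and the combination of bounds in a high norm with convergence in a low norm, are standard for hyperbolic systems \cite{M}. What we add is the splitting \eqref{eq:splitintro} and its use together with Lemma~\ref{lem:positive}. No result of \cite{VW,W} is assumed.

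\section{Structure of the proof}

After fixing notation, we deduce Theorem~\ref{thm:main} from a linear a priori estimate. We then reduce that estimate to two lemmas, one for each part of \eqref{eq:splitintro}, which are proved in Section~\ref{sec:positivity}. The routine verifications are collected in the Appendix.

\subsection{Functional setting and notation}

Multiplying the unknown by $\pi^2/4$ removes this factor from \eqref{eq:G} and \eqref{eq:a}. The equations are translation invariant, so we may also assume $\B=\{|v|<4\eta\}$ for some $\eta>0$. Constants $c,C$ may depend on $n,M_0,c_0,\B$, but never on $\eps$ or on the viscosity $\nu$ introduced below.

Let $\jap v=(1+|v|^2)^{1/2}$. We replace $e^{|v|}$ by an equivalent smooth weight and set
\[
\lambda=e^{\jap v},\qquad\mu=\lambda^{-1/2},\qquad\|f\|_k^2=\sum_{|\alpha|\le k}\int\lambda|\partial^\alpha f|^2\ud v .
\]
The norm $\|f\|_k$ is equivalent to $\|\lambda^{1/2}f\|_{H^k}$. Hence Sobolev's inequality and interpolation give
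\begin{equation}\label{eq:sobolev}
|f(v)|\le C\|f\|_2\,\mu(v),\qquad\|f\|_{n-1}\le C\|f\|_0^{1/n}\|f\|_n^{1-1/n}.
\end{equation}
A prime denotes evaluation at $v'$, and $\nabla'=\nabla_{v'}$. Throughout,
\[
w=v-v',\qquad r=|w|,\qquad\kappa=1+r^{-2},\qquad\pn{F}^2=\iint\lambda\lambda'\kappa\,|F(v,v')|^2\ud v\ud v' .
\]
For a vector-valued function $F$ of time, respectively of $(t,v,v')$, we put
\[
J_w[F](t)=\frac1\eps\int_0^tG\big(\tfrac{t-s}{\eps}w\big)F(s)\ud s,\qquad\J[F](t,v)=\int J_{v-v'}[F(\cdot,v,v')](t)\ud v' .
\]
Finally, let $G_\tau=G(\tau\,\cdot)$ and $B_\tau(f,g)=(G_\tau*f)\nabla g-(G_\tau*\nabla f)g$. Equations \eqref{eq:main} and \eqref{eq:landau} then read $\partial_tu=\nabla\cdot\Phi_\eps[u]$ and $\partial_tu=\nabla\cdot\Phi_0[u]$, where
\begin{equation}\label{eq:flux}
\begin{aligned}
\Phi_\eps[u](t)&=\J[u'\nabla u-u\nabla'u'](t)=\int_0^{t/\eps}B_\tau(u,u)(t-\eps\tau)\ud\tau,\\
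\Phi_0[u](t)&=\int_0^\infty B_\tau(u,u)(t)\ud\tau .
\end{aligned}
\end{equation}

\begin{lemma}[Product estimates]\label{lem:product}
For $0\le k\le n$ and $\tau\ge0$ we have
\begin{align}
\|B_\tau(f,g)\|_k&\le C\jap\tau^{-3/2}\big(\|f\|_k\|g\|_{k+1}+\|f\|_{k+1}\|g\|_k\big),\label{eq:bilinear}\\
\pn{f'g}&\le C\min\big\{\|f\|_0\|g\|_1,\ \|f\|_1\|g\|_0\big\}.\label{eq:hardy}
\end{align}
If $f,g\in H^{k+1}_\lambda$, then $\tau\mapsto B_\tau(f,g)$ is continuous with values in $H^k_\lambda$.
\end{lemma}

\subsection{Proof of the main result}

We construct solutions by adding a viscosity $\nu\in(0,1]$:
\begin{equation}\label{eq:viscous}
\partial_tu=\nu\Delta u+\nabla\cdot\Phi_\eps[u],\qquad u(0)=u_0 .
\end{equation}
Let $E_t=C([0,t];H^n_\lambda)\cap L^2(0,t;H^{n+1}_\lambda)$.

\begin{lemma}[Solutions of the viscous equation]\label{lem:viscous}
Let $\eps,\nu>0$. Equation \eqref{eq:viscous} has a solution in $E_t$ for some $t>0$. Any solution $u\in E_t$ with $t\le1$ extends to a solution in $E_{t+\ell}$, where $\ell>0$ depends only on $n,\eps,\nu$ and an upper bound for $\|u\|_{E_t}$.
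\end{lemma}

All uniform information comes from the next result. We will apply it to derivatives of solutions and to differences of solutions.

\begin{theorem}[A priori estimate]\label{thm:apriori}
Assume \eqref{eq:data}. There are $\delta,C>0$, depending only on $M_0,c_0,\B$, with the following property. Let $\eps>0$, $\nu\in[0,1]$, $T\in(0,1]$, and let $f$ satisfy
\begin{equation}\label{eq:lip}
f(0)=u_0,\qquad|f(t,v)-f(s,v)|\le\frac\delta T\,|t-s|\,\mu(v)\quad\text{for }s,t\in[0,T].
\end{equation}
Let $R(t,v,v')\in\R^3$, $S(t,v,v')\in\R$ and $\psi(t,v)\in\R$ be such that $\pn R$, $\pn S$, $\|(\lambda\lambda')^{1/2}\nabla'S\|_{L^2(\R^6)}$ and $\|\psi\|_0$ belong to $L^2(0,T)$. If $U\in C([0,T];L^2_\lambda)\cap L^2(0,T;H^1_\lambda)$ solves
\begin{equation}\label{eq:linear}
\partial_tU=\nu\Delta U+\nabla\cdot\J[f'\nabla U+R+\nabla'S]+\psi,
\end{equation}
then for all $t\le T$
\begin{equation}\label{eq:apriori}
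\|U(t)\|_0^2+\nu\int_0^t\|\nabla U\|_0^2\ud s\le C\bigg(\|U(0)\|_0^2+\int_0^t\big(\pn R^2+\pn S^2\big)\ud s+\Big(\int_0^t\|\psi\|_0\ud s\Big)^2\bigg).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: Uniform bounds.}
Let $M>M_0$ and $T\le\frac12$, to be fixed below. Let $u\in E_{t_1}$, $t_1\le T$, be a solution of \eqref{eq:viscous} with $\|u(t)\|_n\le M$ on $[0,t_1]$. Since $\jap\tau^{-3/2}$ is integrable, \eqref{eq:flux} and \eqref{eq:bilinear} give $\|\partial_tu\|_{n-2}\le C(M+M^2)$. Thus
\begin{equation}\label{eq:bounds}
\|u(t)\|_n\le M,\qquad\|u(t)-u(s)\|_{n-2}\le C(M+M^2)|t-s| .
\end{equation}
As $n-2\ge2$, it follows from \eqref{eq:sobolev} that $f=u$ satisfies \eqref{eq:lip} on $[0,t_1]$, provided
\begin{equation}\label{eq:T}
C_1(M+M^2)T\le\delta
\end{equation}
for a suitable constant $C_1$.

Let $|\alpha|\le n$. Apply the Leibniz rule to $B_\tau$, letting derivatives of a convolution fall on $u$. Then $U=\partial^\alpha u$ solves \eqref{eq:linear} with $f=u$, $\psi=0$, $S=-uU'$ and
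\[
R=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\partial^\beta u)'\,\nabla\partial^{\alpha-\beta}u-\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom\alpha\beta\partial^{\alpha-\beta}u\,(\nabla\partial^\beta u)' .
\]
In each product in $R$ and $S$, both factors carry at most $n$ derivatives, and together they carry at most $n+1$. So one factor carries at most $n-1$, and \eqref{eq:hardy} gives $\pn R+\pn S\le CM^2$. Summing \eqref{eq:apriori} over $\alpha$, we obtain
\[
\|u(t)\|_n^2+\nu\int_0^t\|\nabla u\|_n^2\ud s\le C_2(M_0^2+TM^4),\qquad t\le t_1,
\]
with $C_2\ge1$ independent of $M$ and $T$. Fix $M^2=4C_2M_0^2$. Then fix $T\le\frac12$ so that \eqref{eq:T} holds and $C_2TM^2\le\frac14$. The right-hand side is now at most $M^2/2$.

By continuity, the norm $\|u(t)\|_n$ of a solution therefore never reaches $M$ in $[0,T]$, and $\|u\|_{E_{t_1}}$ is bounded independently of $t_1$. By Lemma~\ref{lem:viscous}, for all $\eps>0$ and $\nu\in(0,1]$ there is a solution $u_{\eps,\nu}\in E_T$, and it satisfies \eqref{eq:bounds}.

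\medskip\noindent\textbf{Step 2: Differences.}
For $i=1,2$, let $u_i$ solve \eqref{eq:viscous} on $[0,T]$ with parameters $\eps_i>0$ and $\nu_i\in[0,1]$, and let both satisfy \eqref{eq:bounds}. Then $U=u_1-u_2$ solves \eqref{eq:linear} with parameters $\eps_1,\nu_1$, with $f=u_1$, and with
\begin{gather*}
R=U'\nabla u_2-U\nabla'u_1',\qquad S=-u_2U',\\
\psi=(\nu_1-\nu_2)\Delta u_2+\nabla\cdot\big(\Phi_{\eps_1}[u_2]-\Phi_{\eps_2}[u_2]\big).
\end{gather*}
By \eqref{eq:hardy}, $\pn R+\pn S\le C\|U\|_0$. Hence \eqref{eq:apriori} and Gronwall's lemma yield
\begin{equation}\label{eq:difference}
\sup_{t\le T}\|u_1-u_2\|_0\le C|\nu_1-\nu_2|+C\int_0^T\big\|\Phi_{\eps_1}[u_2]-\Phi_{\eps_2}[u_2]\big\|_1\ud t .
\end{equation}

\medskip\noindent\textbf{Step 3: The limit $\nu\to0$.}
Fix $\eps$. By \eqref{eq:difference} and \eqref{eq:sobolev}, the family $u_{\eps,\nu}$ is Cauchy in $C([0,T];H^{n-1}_\lambda)$ as $\nu\to0$. Its limit $u_\eps$ satisfies \eqref{eq:bounds} by weak lower semicontinuity, and it solves \eqref{eq:main} by \eqref{eq:bilinear}. In the formula
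\[
\Phi_\eps[u_\eps](t)=\frac1\eps\int_0^tB_{(t-s)/\eps}\big(u_\eps(s),u_\eps(s)\big)\ud s
\]
the integrand is bounded in $H^{n-1}_\lambda$ and continuous in $t$, by Lemma~\ref{lem:product}. Dominated convergence gives $\Phi_\eps[u_\eps]\in C([0,T];H^{n-1}_\lambda)$, and so $u_\eps\in C^1([0,T];H^{n-2}_\lambda)$.

\medskip\noindent\textbf{Step 4: The limit $\eps\to0$.}
For any $u$ satisfying \eqref{eq:bounds}, we deduce from \eqref{eq:flux} and \eqref{eq:bilinear} that
\begin{equation}\label{eq:consistency}
\|\Phi_\eps[u](t)-\Phi_0[u](t)\|_1\le C\int_0^{t/\eps}\frac{\eps\tau}{\jap\tau^{3/2}}\ud\tau+C\int_{t/\eps}^\infty\frac{\mathrm d\tau}{\jap\tau^{3/2}}\le C\sqrt{\frac\eps t}.
\end{equation}
Inserting this in \eqref{eq:difference} gives
\[
\sup_{t\le T}\|u_{\eps_1}-u_{\eps_2}\|_0\le C(\sqrt{\eps_1}+\sqrt{\eps_2}).
\]
By \eqref{eq:sobolev}, $u_\eps$ converges in $C([0,T];H^{n-1}_\lambda)$ to a function $u$, and the stated rate holds. By \eqref{eq:consistency} and \eqref{eq:bilinear}, $\Phi_\eps[u_\eps]\to\Phi_0[u]$ in $L^1(0,T;H^1_\lambda)$, so $u$ solves \eqref{eq:landau}. Finally, $\Phi_0[u]\in C([0,T];H^{n-2}_\lambda)$ by \eqref{eq:bilinear}, whence $u\in C^1([0,T];H^{n-3}_\lambda)$.
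\end{proof}

\subsection{Proof of the a priori estimate}

The following two lemmas treat the two parts of \eqref{eq:splitintro}. In both, $\eps>0$ and $0<t\le T$ are arbitrary, and $X\in L^2(0,T;\R^3)$ is a function of time only.

\begin{lemma}[Positive coefficient]\label{lem:positive}
Let $w\ne0$ and $R\in L^2(0,T;\R^3)$. Let $\rho>0$ be a Lipschitz function on $[0,T]$ with $|\dot\rho|\le\rho/T$. Then
\[
\int_0^te^{-s/T}X\cdot J_w[\rho X+R]\ud s\ge-\int_0^t\frac{|R|^2}{4r\rho}\ud s .
\]
\end{lemma}

\begin{lemma}[Time-independent coefficient]\label{lem:static}
Assume \eqref{eq:data}. There is $\delta>0$, depending only on $c_0$ and $\B$, such that for all $v\in\R^3$ and all $S=S(s,v')$ in $L^2(0,T;H^1_\lambda)$
\[
\int_0^te^{-s/T}X\cdot\int J_{v-v'}\big[(u_0'-2\delta\mu')X+\nabla'S\big]\ud v'\ud s\ge-\int_0^t\!\!\int\frac{\kappa|S|^2}{\delta\mu'}\ud v'\ud s .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
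Take $\delta$ from Lemma~\ref{lem:static} and set $\rho=f-u_0+2\delta\mu$. By \eqref{eq:lip} and \eqref{eq:sobolev},
\[
\delta\mu\le\rho\le3\delta\mu,\qquad|\partial_t\rho|\le\rho/T,\qquad|f|\le C\mu .
\]
Let $X=\lambda^{-1}\nabla(\lambda U)=\nabla U+U\nabla\jap v$ and $\tilde R=R-f'U\nabla\jap v$. Then
\[
f'\nabla U+R+\nabla'S=F_1+F_2,\qquad F_1=\rho'X+\tilde R,\qquad F_2=(u_0'-2\delta\mu')X+\nabla'S .
\]
Since $G$ is bounded and $\int|F_i|\ud v'\in L^2(0,T;L^2_\lambda)$, we have $\J[F_i]\in L^\infty(0,T;L^2_\lambda)$, and the integrals below converge absolutely. We may therefore test \eqref{eq:linear} with $e^{-s/T}\lambda U$. We use $X\cdot\nabla U\ge\frac12|\nabla U|^2-\frac12U^2$ and drop the nonnegative term produced by the derivative of $e^{-s/T}$. This gives
\begin{equation}\label{eq:energy}
\frac1{2e}\Big(\|U(t)\|_0^2+\nu\int_0^t\|\nabla U\|_0^2\ud s\Big)+Q_1+Q_2\le\frac12\|U(0)\|_0^2+\int_0^t\big(\|U\|_0^2+\|\psi\|_0\|U\|_0\big)\ud s,
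\end{equation}
where
\[
Q_i=\int_0^te^{-s/T}\int\lambda\,X\cdot\J[F_i]\ud v\ud s .
\]
Apply Lemma~\ref{lem:positive} for almost every $(v,v')$. Since $1/r\le\kappa$, $1/\mu'\le\lambda'$ and $\sup_v\int\mu'r^{-1}\ud v'<\infty$, we find
\[
Q_1\ge-\int_0^t\!\!\iint\frac{\lambda|\tilde R|^2}{4\delta r\mu'}\ud v\ud v'\ud s\ge-C\int_0^t\big(\pn R^2+\|U\|_0^2\big)\ud s .
\]
Lemma~\ref{lem:static}, applied for almost every $v$, gives $Q_2\ge-C\int_0^t\pn S^2\ud s$.

Insert both bounds in \eqref{eq:energy} and take the supremum over earlier times. Young's inequality absorbs the term $\sup_{s\le t}\|U\|_0\int_0^t\|\psi\|_0\ud s$, and Gronwall's lemma yields \eqref{eq:apriori}.
\end{proof}

\section{Positivity of the memory term}\label{sec:positivity}

\subsection{Toolbox}

For $w\ne0$, $\omega\in\R$ and $\xi\in\C^3$ we set
\[
p=r^2+\omega^2,\qquad D=\frac{r}{p^2}\big(|w\times\xi|^2+\omega^2|\xi|^2\big).
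\]
The matrix $G$ is Lipschitz, and $\nabla\cdot G(y)=e^{-|y|}(|y|-4)\,y/|y|$. Direct integration gives
\begin{align*}
Z(\omega,w)&:=\int_0^\infty e^{-i\omega\tau}G(\tau w)\ud\tau=\frac{I}{r+i\omega}-\frac{r\,\Pi_w}{(r+i\omega)^2},\\
b(\omega,w)&:=\int_0^\infty e^{-i\omega\tau}\,\tau\,(\nabla\cdot G)(\tau w)\ud\tau=-\frac{2r+4i\omega}{(r+i\omega)^3}\,\frac wr .
\end{align*}
The matrix $Z$ is symmetric, with real part $rp^{-2}\big(r^2(I-\Pi_w)+\omega^2(I+\Pi_w)\big)$. Consequently
\begin{equation}\label{eq:symbols}
D\le\Re\big(\bar\xi\cdot Z\xi\big)\le2D,\qquad|Z|\le\frac2r,\qquad|b|\le\frac4p .
\end{equation}
The next lemma says that the dissipation produced by the ball $\B$ controls the dissipation produced by the exponential tail $\mu$.

\begin{lemma}\label{lem:compare}
There is $C_*>0$, depending only on $c_0$ and $\eta$, such that for all $v,\omega,\xi$
\[
\int\mu'\Big(D+\frac{|\xi|^2}{\kappa p^2}\Big)\ud v'\le C_*\int u_0'D\ud v' .
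\]
\end{lemma}

\begin{proof}
Put $q=\jap v^2+\omega^2$ and $N=|v\times\xi|^2+(1+\omega^2)|\xi|^2$. We compare both sides with $\jap vN/q^2$.

For the left-hand side, write $D+|\xi|^2/(\kappa p^2)=Y/p^2$, so that
\[
Y=r\big(|w\times\xi|^2+\omega^2|\xi|^2\big)+|\xi|^2/\kappa .
\]
From $w=v-v'$ and $|w\times\xi|\le r|\xi|$ we get, respectively,
\[
Y\le C\jap v\jap{v'}^3N,\qquad\frac Y{p^2}\le\Big(\frac1r+\frac1{r^2}\Big)|\xi|^2\le2\kappa N .
\]
The inequality $\jap v^2\le2\jap{v'}^2(1+r^2)$ implies $q\le2\jap{v'}^2(1+p)$. Therefore
\[
\frac Y{p^2}\le\frac{8\jap{v'}^4}{q^2}\Big(Y+\frac Y{p^2}\Big)\le C\jap{v'}^7\kappa\,\frac{\jap vN}{q^2}.
\]
Since $\sup_v\int\mu'\jap{v'}^7\kappa\ud v'<\infty$, the left-hand side is at most $C\jap vN/q^2$.

For the right-hand side, let $A=\{|v'|<\eta\}$ if $|v|\ge2\eta$, and $A=\{3\eta<|v'|<4\eta\}$ otherwise. On $A$ we have $u_0'\ge c_0$, $r\ge\max\{\eta,|v|/2\}\ge c\jap v$ and $p\le Cq$. As $A$ is invariant under rotations,
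\[
\int_A|w\times\xi|^2\ud v'=|A|\,|v\times\xi|^2+\frac23|\xi|^2\int_A|v'|^2\ud v' .
\]
Using $u_0\ge0$ outside $A$, we conclude that $\int u_0'D\ud v'\ge c\jap vN/q^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:positive}}

\begin{proof}
Let $F=\rho X+R$ and $J=J_w[F]$. Introduce the auxiliary function
\[
h(t)=\frac1\eps\int_0^t\frac{r(t-s)}{\eps}\,e^{-r(t-s)/\eps}\,\Pi_wF(s)\ud s .
\]
By \eqref{eq:G}, $(J+h)(t)=\eps^{-1}\int_0^te^{-r(t-s)/\eps}F(s)\ud s$. Differentiating both formulas and using $\Pi_wh=h$, we obtain
\[
\eps\dot J=F-r(I+\Pi_w)J-rh,\qquad\eps\dot h=r\Pi_wJ,\qquad J(0)=h(0)=0 .
\]
The cross terms cancel in the derivative of $\mathcal E=\frac\eps2(|J|^2+|h|^2)$, which gives
\[
\dot{\mathcal E}\le F\cdot J-r|J|^2=\rho X\cdot J+R\cdot J-r|J|^2\le\rho X\cdot J+\frac{|R|^2}{4r}.
\]
Multiply by $\theta(s)=e^{-s/T}/\rho(s)$ and integrate over $[0,t]$. The assumption on $\dot\rho$ makes $\theta$ nonincreasing, so
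\[
\int_0^t\theta\dot{\mathcal E}\ud s=\theta(t)\mathcal E(t)-\int_0^t\dot\theta\,\mathcal E\ud s\ge0 .
\]
Since $\theta\le1/\rho$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:static}}

\begin{proof}
Take $\delta=1/(4C_*)$, with $C_*$ from Lemma~\ref{lem:compare}, and let
\[
\varphi(s)=X\cdot\int J_{v-v'}\big[(u_0'-2\delta\mu')X+\nabla'S\big]\ud v'+\int\frac{\kappa|S|^2}{\delta\mu'}\ud v' .
\]
The last term is integrable in $s$ by Hardy's inequality \eqref{eq:hardyclassical}. It suffices to show that $\mathcal I(t):=\int_0^t\varphi\ud s\ge0$ for every $t\le T$, because then
\[
\int_0^te^{-s/T}\varphi\ud s=e^{-t/T}\mathcal I(t)+\frac1T\int_0^te^{-s/T}\mathcal I(s)\ud s\ge0 .
\]

Fix $t$. An integration by parts gives
\[
\int G(\tau w)\nabla'S\ud v'=\int\tau(\nabla\cdot G)(\tau w)\,S\ud v' .
\]
Define
\[
\xi(\omega)=\int_0^te^{-i\omega s/\eps}X(s)\ud s,\qquad\zeta(\omega,v')=\int_0^te^{-i\omega s/\eps}S(s,v')\ud s .
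\]
For each $v'\ne v$, the memory integrals are convolutions in time with integrable kernels supported in $[0,\infty)$, whose transforms are $Z$ and $b$. Extending $X$ and $S$ by zero outside $[0,t]$, we obtain from Plancherel's theorem
\begin{equation}\label{eq:plancherel}
2\pi\eps\,\mathcal I(t)=\int_\R\int\bigg((u_0'-2\delta\mu')\Re\big(\bar\xi\cdot Z\xi\big)+\Re\big(\bar\xi\cdot b\,\zeta\big)+\frac{\kappa|\zeta|^2}{\delta\mu'}\bigg)\ud v'\ud\omega .
\end{equation}
By \eqref{eq:symbols} and Young's inequality,
\[
|\bar\xi\cdot b\,\zeta|\le\frac{4|\xi||\zeta|}{p}\le4\delta\mu'\frac{|\xi|^2}{\kappa p^2}+\frac{\kappa|\zeta|^2}{\delta\mu'} .
\]
Together with $|Z|\le2/r$ and $\kappa p^2\ge r^2$, this shows that \eqref{eq:plancherel} converges absolutely, which justifies the order of integration. Using \eqref{eq:symbols} once more, the inner integral in \eqref{eq:plancherel} is at least
\[
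\int u_0'D\ud v'-4\delta\int\mu'\Big(D+\frac{|\xi|^2}{\kappa p^2}\Big)\ud v' .
\]
This is nonnegative by Lemma~\ref{lem:compare} and the choice of $\delta$.
\end{proof}

\section{Appendix}

\subsection{Computation of the kernels}\label{app:kernel}

Apply $\frac12\partial_z^2$ at $z=1$ to the distributional identity $\int(z+|k|^2)^{-1}e^{ik\cdot y}\ud k=2\pi^2e^{-\sqrt z|y|}/|y|$. This gives
\[
\int(1+|k|^2)^{-3}e^{ik\cdot y}\ud k=\frac{\pi^2}{4}(1+|y|)e^{-|y|}.
\]
By Plancherel's theorem, the left-hand side of \eqref{eq:G} is $\int k\otimes k\,(1+|k|^2)^{-3}e^{ik\cdot y}\ud k$. This is minus the Hessian of the function above, which equals $\frac{\pi^2}4G(y)$.

In \eqref{eq:a}, the time integral is $Z(0,w)=(I-\Pi_w)/|w|$. In polar coordinates on the plane $w^\perp$, the last expression in \eqref{eq:a} equals $\pi^2|w|^{-1}(I-\Pi_w)\int_0^\infty s^3(1+s^2)^{-3}\ud s$, and the remaining integral is $\frac14$.

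\subsection{Proof of Lemma~\ref{lem:product}}

\begin{proof}
Since $G\in L^2\cap L^\infty$ and $L^2_\lambda\subset L^1\cap L^2$,
\[
\|G_\tau*f\|_{L^\infty}\le\min\big\{\|G\|_{L^\infty}\|f\|_{L^1},\ \tau^{-3/2}\|G\|_{L^2}\|f\|_{L^2}\big\}\le C\jap\tau^{-3/2}\|f\|_0 .
\]
The Leibniz rule now gives \eqref{eq:bilinear}. Each term $(G_\tau*\partial^\beta f)\partial^\gamma g$ that arises is pointwise continuous in $\tau$ and bounded by $C\|\partial^\beta f\|_{L^1}|\partial^\gamma g|$. Continuity in $H^k_\lambda$ follows by dominated convergence.

Hardy's inequality in $\R^3$ gives, for every $v'$,
\begin{equation}\label{eq:hardyclassical}
\int\frac{\lambda|g|^2}{|v-v'|^2}\ud v\le4\|\nabla(\lambda^{1/2}g)\|_{L^2}^2\le C\|g\|_1^2 .
\end{equation}
Using this in the variable $v$ or in the variable $v'$ proves \eqref{eq:hardy}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:viscous}}

\begin{proof}
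Let $\ell\le1$ and $\Psi\in L^2(t,t+\ell;H^n_\lambda)$. The heat equation $\partial_sy=\nu\Delta y+\nabla\cdot\Psi$ with $y(t)\in H^n_\lambda$ has a unique solution in $C([t,t+\ell];H^n_\lambda)\cap L^2(t,t+\ell;H^{n+1}_\lambda)$. Its norm in this space is at most
\[
C_\nu\big(\|y(t)\|_n+\|\Psi\|_{L^2(t,t+\ell;H^n_\lambda)}\big).
\]
This is the standard variational theory for the heat equation: test the equation for $\partial^\alpha y$ with $\lambda\partial^\alpha y$ and use $|\nabla\lambda|\le\lambda$.

For $u_1,u_2\in E_{t+\ell}$, estimate \eqref{eq:bilinear} and the Cauchy--Schwarz inequality in time give
\begin{equation}\label{eq:contraction}
\|\Phi_\eps[u_1]-\Phi_\eps[u_2]\|_{L^2(t,t+\ell;H^n_\lambda)}\le\frac{C\sqrt\ell}{\eps}\big(\|u_1\|_{E_{t+\ell}}+\|u_2\|_{E_{t+\ell}}\big)\|u_1-u_2\|_{E_{t+\ell}} .
\end{equation}
Let $u$ be a solution on $[0,t]$. We allow $t=0$, in which case $\|u\|_{E_0}=\|u_0\|_n$. Consider the extensions $u_1\in E_{t+\ell}$ of $u$ whose norm on $[t,t+\ell]$ is at most $C_\nu\|u\|_{E_t}+1$. They form a closed set, which contains the extension by the heat flow. Map $u_1$ to the extension that solves the heat equation on $[t,t+\ell]$ with $\Psi=\Phi_\eps[u_1]$.

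By \eqref{eq:contraction}, used also with $u_2=0$, this map preserves the set and is a contraction once $\ell$ is small in terms of $n,\eps,\nu$ and an upper bound for $\|u\|_{E_t}$. Its fixed point is the required solution.
\end{proof}

\end{document}
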